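# Existence of Nonplanar Alfvén Discontinuities for the Two-Dimensional Compressible Ideal MHD Equations with Large Initial Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Alfvén (rotational) discontinuities of the compressible ideal magnetohydrodynamic (MHD) equations for flows depending on two space variables. First, using Lagrangian coordinates that follow the Alfvén wave, we prove local-in-time existence and uniqueness of nonplanar discontinuities under an explicit pointwise stability condition. Neither the front, the jump nor the data need be small. Then we show that the condition holds for every rotation angle if the magnetic field is strong enough, and for generic weak discontinuities at any field strength. This answers, in two dimensions, the open question of whether neutrally stable Alfvén discontinuities can persist under nonlinear perturbations. The three-dimensional problem is not settled here.

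## 1. Introduction

The equations of a compressible, inviscid, perfectly conducting fluid are

$$
\begin{cases}
\rho_t+\operatorname{div}(\rho v)=0,\\
(\rho v)_t+\operatorname{div}(\rho v\otimes v-M\otimes M)+\nabla q=0,\\
M_t-\operatorname{curl}(v\times M)=0,\qquad \operatorname{div}M=0,\\
\big(\rho e+\tfrac12\rho|v|^2+\tfrac12|M|^2\big)_t+\operatorname{div}\big((\rho e+\tfrac12\rho|v|^2+p)v+M\times(v\times M)\big)=0.
\end{cases}\tag{1.1}
$$

Here $\rho$, $v$, $M$ and $S$ are the density, velocity, magnetic field and entropy. The internal energy $e(\rho,S)$ is smooth, $p=\rho^2e_\rho$ is the pressure, and $q=p+|M|^2/2$ is the total pressure. We assume $e_S>0$ and $c^2:=p_\rho>0$.

The unknowns depend on $t$ and $x\in\mathbb T\times\mathbb R$, where $\mathbb T=\mathbb R/2\pi\mathbb Z$. The vectors $v$ and $M$ have three components, so that the field is free to rotate, and $\nabla=(\partial_{x_1},\partial_{x_2},0)$.

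Put $a=M/\sqrt\rho$ and $w=v-a$. A front $\Sigma(t)$ with unit normal $n$ is an *Alfvén discontinuity* if its normal velocity is $w\cdot n$ and

$$
[\rho]=[S]=[q]=0,\qquad [w]=0,\qquad [M]\cdot n=0,\qquad M\cdot n\neq0. \tag{1.2}
$$

Brackets denote jumps. Thus mass crosses the front, and the field rotates about $n$ without changing its length. The second Alfvén family is obtained by replacing $M$ with $-M$.

### 1.1. Existence of strong discontinuities

System (1.1) has four types of discontinuities, and three of them have a nonlinear theory. For uniformly stable shocks we refer to Majda [10], Blokhin–Trakhinin [4] and Métivier–Zumbrun [13]. Current-vortex sheets were constructed by Chen–Wang [5] and Trakhinin [16]. Contact discontinuities were constructed in two dimensions, under a sign condition, by Morando–Trakhinin–Trebeschi [14], and in general by Wang–Xin [17]. See also Coulombel–Secchi [6] for two-dimensional vortex sheets without magnetic field.

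Much less is known about the fourth type. Ilin–Trakhinin [7] tested planar Alfvén discontinuities numerically and found regions of violent instability and regions of neutral stability. Uniform stability never holds, because the symbol of the front is not elliptic. Ruan–Trakhinin [15, §4.2] point out that there is no nonlinear result, and that it is unknown whether neutrally stable nonplanar Alfvén discontinuities exist locally in time. Apart from the classical rigidly translating solutions, in which $\rho,S,q,w$ are constant, we know of no existence result.

We prove existence and uniqueness for general data that satisfy a pointwise condition on the front and have $M_3\neq0$; see Theorems 2.1 and 2.3.

### 1.2. The role of field lines and of the field strength

Our starting point is the work of Jiang–Jiang [8] on viscous non-resistive incompressible flows. They write the frozen-in field as a multiple of $\partial_2\zeta$, where $\zeta$ is the flow map, and control the deformation through this one derivative along the field. For a strong field, the large-data problem then becomes a perturbation of a linear one.

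We apply this representation to a different flow. Since $v\times M=w\times M$, the field is also frozen into the flow of $w$, and that flow carries the front. The continuous quantities $(w,q,\rho,S)$ then satisfy a closed system for which the front is *noncharacteristic*. The discontinuous direction of $M$ enters only as a coefficient, through $\partial_2\zeta$.

This coefficient appears to cost one derivative. We recover it by using that the derivative is taken along the field (Proposition 3.2). A strong field then supplies the stability of the reduced system (Theorem 2.2).

Several other tools are borrowed. Compressible Elsässer variables such as $w$ appear in Marsch–Mangeney [11]. The good unknown is due to Alinhac [2], and Wang–Xin [17] combined it with the frozen-in formula for contact discontinuities. We also use the Kreiss–Majda theory [9, 10] and the classical Neumann series for the Beltrami equation [1].

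Section 2 contains the reformulation and the results. Theorems 2.1 and 2.2 are proved in Sections 3 and 4.

## 2. Main results

We first reformulate (1.1). Let $\sigma=\ln\rho$ and $D=\partial_t+w\cdot\nabla$. Away from the front, the induction and mass equations read

$$
DM=M\cdot\nabla w-M\operatorname{div}w,\qquad D\sigma+\tfrac12a\cdot\nabla\sigma+\operatorname{div}w=0. \tag{2.1}
$$

They imply $Da=a\cdot\nabla w+\frac12a(D+a\cdot\nabla)\sigma$. The momentum equation is

$$
(D+a\cdot\nabla)(w+a)+\rho^{-1}\nabla q=a\cdot\nabla a+\tfrac12a\,(a\cdot\nabla\sigma).
$$

The terms $a\cdot\nabla a$ cancel. Hence $U=(w,q,\sigma,S)\in\mathbb R^6$ satisfies

$$
\begin{cases}
(D+2a\cdot\nabla)w+\frac12aD\sigma+\rho^{-1}\nabla q=0,\\
(D+\frac12a\cdot\nabla)\sigma+\operatorname{div}w=0,\\
\rho^{-1}D(q-p)-a\cdot(a\cdot\nabla w)+|a|^2\operatorname{div}w=0,\\
(D+a\cdot\nabla)S=0.
\end{cases}\tag{2.2}
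$$

The third line is the scalar product of the induction equation with $M/\rho$. With $b=M/|M|$ we have $a=\sqrt{2(q-p)/\rho}\;b$. So (2.2) has the form

$$A_0(U,b)DU+A_j(U,b)\partial_{x_j}U=0.$$

Repeated indices $j,l$ are summed over $1,2$.

Let $\Sigma^0=\{x_2=\phi^0(x_1)\}$ with $\phi^0\in C^\infty(\mathbb T)$, and let $n$ point upward. We take initial data that are smooth on each closed side of $\Sigma^0$ and constant on each side for large $|x_2|$. They satisfy $\operatorname{div}M^0=0$, the relations (1.2), and

$$
\rho^0>0,\quad M^0_2>0,\quad M_3^0\neq0\ \text{ on both closed sides},\qquad M^0\cdot n>0\ \text{ on }\Sigma^0. \tag{2.3}
$$

Every field line then crosses $\Sigma^0$ exactly once. We write $\zeta=(X,\zeta_3)\in\mathbb R^2\times\mathbb R$ and define labels $y\in\mathbb T\times\mathbb R$ by

$$
\partial_2\zeta^0=b^0(X^0),\qquad \zeta^0(y_1,0)=(y_1,\phi^0(y_1),0).
$$

The map $X^0$ is bi-Lipschitz, and it is a diffeomorphism from each closed half-cylinder onto the corresponding side of $\Sigma^0$. For large $|y_2|$, $\nabla\zeta^0$ does not depend on $y_2$.

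Let $\zeta$ move with velocity $w$. The front becomes $\{y_2=0\}$, and (2.1) gives $b=\partial_2\zeta/|\partial_2\zeta|$. We denote by $\partial_j^\zeta$ the derivative $\partial/\partial X_j$ written in the variables $y$, and set

$$
\mathcal L(U,\zeta)=A_0(U,b)\partial_t+A_j(U,b)\partial_j^\zeta,\qquad b=\partial_2\zeta/|\partial_2\zeta|.
$$

We arrive at the problem

$$
\begin{cases}
\zeta_t=w,\qquad \mathcal L(U,\zeta)U=0&\text{for }y_2\ne0,\\
[U]=0&\text{on }y_2=0,\\
(U,\zeta)|_{t=0}=(U^0,\zeta^0).
\end{cases}\tag{2.4}
$$

The following notation is used throughout.

1. $\Omega_T=(0,T)\times\mathbb T\times(\mathbb R\setminus\{0\})$ and $\Sigma_T=(0,T)\times\mathbb T$. Derivatives and Sobolev spaces on $\Omega_T$ refer to $(t,y)$ and are taken separately on the two sides.
2. $\|f\|$ is the norm in $L^2(\Omega_T)$, and $|f|_\Sigma$ is the $L^2(\Sigma_T)$ norm of the two traces of $f$. Moreover, $\|f\|_{\pm1/2}$ is the norm in $L^2_{t,y_2}H^{\pm1/2}_{y_1}$.
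3. $\partial=(\partial_t,\partial_1,\partial_2)$, $\bar\partial=(\partial_t,\partial_1)$, and $\mathcal If(t)=\int_0^tf$.
4. The dot product is bilinear, also for complex vectors.

### 2.1. Existence of local solutions

We begin with the stability condition. At a point of the front we use the orthonormal frame formed by the tangent, $n$ and $e_3$. The one-sided values $a^\pm$ have the same length $|a|$ and the same second component $a_2>0$. For $\xi=(k,\xi_2,0)$, put $\beta=a\cdot\xi$, $d=\tau+\beta$ and

$$
P=d^4-(|a|^2+c^2)(\xi\cdot\xi)\,d^2+c^2(\xi\cdot\xi)\,\beta^2. \tag{2.5}
$$

For $\operatorname{Im}\tau<0$ and real $k$, this magnetosonic polynomial has exactly one root with $\operatorname{Im}\xi_2<0$. By Lemma 3.2 below, the root and the quantities

$$
\hat\sigma=\frac{\xi\cdot\xi}{d^2},\qquad \hat w=-\frac{\xi+\frac12\tau\hat\sigma a}{\tau+2\beta} \tag{2.6}
$$

extend continuously to $\Xi=\{(\tau,k):\operatorname{Im}\tau\le0,\ k\in\mathbb R,\ |\tau|^2+k^2=1\}$. Evaluating them for $a=a^\pm$, we define

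$$
\Delta(\tau,k)=2a_2\,\hat w^+\!\cdot\hat w^-+\hat w_2^++\hat w_2^-+\frac{a_2}{2}\big(\hat\sigma^++\hat\sigma^--|a|^2\hat\sigma^+\hat\sigma^-\big).
$$

The stability condition is

$$
\Delta\neq0\quad\text{on }\Xi. \tag{2.7}
$$

Let $U^{[j]}$ be the value of $\partial_t^jU$ at $t=0$, computed from the equations in (2.4). The data are *compatible to order $s$* if $U^{[j]}$ has no jump for $0\le j\le s$.

**Theorem 2.1.** *Let $s\ge5$ be an integer. Suppose that the data described above are compatible to order $s$ and satisfy (2.7) at every point of $\Sigma^0$. Then, for some $T>0$, problem (2.4) has a unique solution with $U-U^0\in H^s(\Omega_T)$. The traces of $U-U^0$ and $\zeta-\zeta^0$ belong to $H^s(\Sigma_T)$.*

**Remark 2.1.** Compatible data are plentiful. Subject to the constraints above, one may prescribe the front, all data below it, and $(M_1^0,M_2^0)$ and the sign of $M_3^0$ above it. Then $M_3^0$ above the front is a function of $U^0$. The $j$-th compatibility condition contains the $j$-th normal derivative of $U^0$ from above through $(-A_0^{-1}n_lA_l)^j$, which is invertible by Lemma 3.1. Its other terms have fewer normal derivatives. So the conditions determine these derivatives successively.

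**Remark 2.2.** A zero of $\Delta$ with $\operatorname{Im}\tau<0$ gives normal modes with arbitrarily large growth rates. Thus (2.7) differs from the necessary condition for linear well-posedness only by excluding zeros with real $\tau$. We do not treat such zeros. The neutral mode of the front itself, at $\tau=0$, is always present and is allowed.

The difficulty in Theorem 2.1 is that $\zeta$ has no more spatial regularity than $U$, while $\nabla\zeta$ appears in the coefficients. Alinhac's good unknown removes the highest derivatives that come from $\partial_j^\zeta$. What remains comes from $b$ and has the form $\partial_2f$, with $\partial_tf$ under control. The stationary part of $\mathcal L$ splits into four copies of $\partial_2$ and two Beltrami operators, and this lets us absorb such a source without loss.

### 2.2. Strong magnetic fields and weak discontinuities

The next result gives two regimes in which (2.7) holds. Components refer to the frame used above.

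**Theorem 2.2.**

1. *Let $\mathcal K$ be a compact set of pairs of unit vectors $(b^+,b^-)$ with $b_2^+=b_2^->0$, $b_3^\pm\ne0$ and $b^+\neq b^-$. There is $m_*=m_*(\mathcal K)$ such that (2.7) holds whenever $(b^+,b^-)\in\mathcal K$ and*
$$|M|\ge m_*\,c\sqrt\rho. \tag{2.8}$$
2. *Fix $\rho$, $S$ and $|M|>0$. Let $b^-$ be a unit vector with $b_2^->0$ and $b_3^-\ne0$. Except for at most four values of $b_1^-$, condition (2.7) holds whenever $b^+$ is obtained from $b^-$ by a sufficiently small nonzero rotation about $n$.*

**Remark 2.3.** Instability in an asymptotic strong-field regime is reported in [4] for the three-dimensional problem. Part (1) concerns two-dimensional modes and directions in a fixed compact set. In that range it excludes growing modes.

In Eulerian coordinates the results read as follows.

**Theorem 2.3.** *Under the assumptions of Theorem 2.1, system (1.1) has a weak solution on $[0,T]$ with the given data. It is of class $C^{s-3}$ on each closed side of a front $x_2=\phi(t,x_1)$, with $\phi\in C^{s-2}$, and the front is an Alfvén discontinuity. The solution is unique among those whose Lagrangian form has the regularity in Theorem 2.1.*

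*In particular, (2.7) may be replaced by the assumption that $[M^0]\ne0$ and (2.8) hold on $\Sigma^0$. The constant $m_*$ then depends only on the directions of $M^{0,\pm}$ relative to $\Sigma^0$.*

**Remark 2.4.** Two-dimensionality and $M_3\neq0$ give

$$
|a|^2|\xi|^2-(a\cdot\xi)^2\ge a_3^2|\xi|^2\qquad\text{for real }\xi=(\xi_1,\xi_2,0). \tag{2.9}
$$

In three dimensions this form vanishes for $\xi$ parallel to $a$, and our proof does not apply.

### 2.3. Verification of the Eulerian equations

We deduce Theorem 2.3 from the other two. Since $[w]=0$, the map $\zeta$ is continuous. For small $T$, the map $X(t)$ is bi-Lipschitz and the image of $\{y_2=0\}$ is a graph moving with velocity $w$. Define $M=\sqrt{2(q-p)}\,b$ and $v=w+a$. The stated regularity follows from the Sobolev embedding.

Let $J=\det\nabla X$ and $\kappa=|M|J/|\partial_2\zeta|$. We have

$$\partial_t\ln J=\operatorname{div}w,\qquad \partial_t\ln|\partial_2\zeta|=b\cdot(b\cdot\nabla w).$$

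So the third equation of (2.2) says that $\kappa_t=0$. Hence $M=\kappa J^{-1}\partial_2\zeta$ satisfies (2.1).

By the Piola identity, $\operatorname{div}M=J^{-1}\partial_2\kappa$. On the front, $M\cdot n=\kappa/|\partial_1X|$. Therefore $\operatorname{div}M=0$ and (1.2) persist. Reversing the derivation of (2.2) gives the momentum equation on each side, and the entropy equation then gives the energy equation.

It remains to check the Rankine–Hugoniot conditions. At a point of the front choose the Galilean frame with $w=0$. There the front is at rest and $v=a$. The normal fluxes in (1.1) are

$$
\sqrt\rho\,M\cdot n,\qquad qn,\qquad 0,\qquad (\rho e+q)\,M\cdot n/\sqrt\rho .
$$

All four are continuous by (1.2). ∎

## 3. Proof of Theorem 2.1

We study the symbol of $\mathcal L$ in Subsection 3.1 and prove the linear estimates in Subsection 3.2. Subsection 3.3 gives uniform bounds for an iteration, and Subsection 3.4 proves convergence and uniqueness.

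### 3.1. Structure of the symbol

In (2.2), replace $(D,\nabla)$ by $(\tau,\xi)$ and divide the amplitude of $q$ by $\rho$. Add $\frac12a$ dotted with the first equation to the third, and subtract $|a|^2$ times the second. The symbol becomes

$$
\begin{pmatrix}\mathsf M&-\tau\rho^{-1}p_S\,\mathsf e_5\\0&\tau+\beta\end{pmatrix},\qquad
\mathsf M=\begin{pmatrix}(\tau+2\beta)I_3&\xi&\frac\tau2a\\ \xi^{\mathrm T}&0&\tau+\frac\beta2\\ \frac\tau2a^{\mathrm T}&\tau+\frac\beta2&-(c^2+\frac34|a|^2)\tau-\frac12|a|^2\beta\end{pmatrix}, \tag{3.1}
$$

where $\mathsf e_5$ is the last basis vector of $\mathbb R^5$. The matrix $\mathsf M$ is symmetric. The Schur complement of its upper left block is

$$
\frac1{\tau+2\beta}\begin{pmatrix}-\xi\cdot\xi&d^2\\ d^2&-(|a|^2+c^2)d^2+c^2\beta^2\end{pmatrix}.
$$

Consequently

$$
\det\mathsf M=-(\tau+2\beta)P. \tag{3.2}
$$

If $P=0$ and $d(\tau+2\beta)\neq0$, then $r=(\hat w,1,\hat\sigma)$, given by (2.6), satisfies $\mathsf Mr=0$.

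Now write

$$
\mathcal L=B_0\partial_t+B_1\partial_1+B_2\partial_2 .
$$

The matrices $B_\mu$ are smooth functions of $\mathsf p=(U,\nabla\zeta)$ in the open set $\mathcal O=\{q>p,\ J>0,\ \partial_2\zeta_3\ne0\}$. A Lagrangian frequency $(k_1,k_2)$ corresponds to $(\xi_1,\xi_2)=(\nabla X)^{-\mathrm T}(k_1,k_2)$. Because $a$ is parallel to $\partial_2\zeta$,

$$
\beta=\frac{|a|}{|\partial_2\zeta|}\,k_2 . \tag{3.3}
$$

**Lemma 3.1.** *The following hold for $\mathsf p\in\mathcal O$.*

1. *$B_0$ and $B_2$ are invertible.*
2. *We have $B_2^{-1}B_1=\omega\Pi_1+\bar\omega\bar\Pi_1$ with $\operatorname{Im}\omega>0$. Here $\Pi_1$, $\bar\Pi_1$ and $\Pi_0=I-\Pi_1-\bar\Pi_1$ are the spectral projections for $\omega$, $\bar\omega$ and $0$. All are smooth in $\mathsf p$.*
3. *Near any $\mathsf p$ and any real $(k_1,k_2)\ne0$, the matrix $B_0^{-1}(k_1B_1+k_2B_2)$ has real eigenvalues and a basis of eigenvectors that are smooth in $\mathsf p$ and analytic in $(k_1,k_2)$.*

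*Proof.* By (3.2), the determinant of the full symbol is $-\tau^6$ at $\xi=0$. At $\tau=0$ it is $2\beta^4(|a|^2\xi\cdot\xi-\beta^2)$. Together with (2.9) and (3.3), this proves (1).

It also shows that $B_2^{-1}B_1$ has two conjugate nonreal eigenvalues, and the eigenvalue $0$ with multiplicity four. At $\tau=\beta=0$ the matrix (3.1) has rank two. So $0$ is semisimple, and (2) follows.

For real $\xi$, write the roots of $P$ as $d=\pm c_s,\pm c_f$. If $\beta\ne0$, then $P>0$ at $d^2=0$, and $P<0$ at $d^2=\beta^2$ by (2.9). Hence

$$
0<c_s<|\beta|<c_f, \tag{3.4}
$$

and the six eigenvalues $2\beta$, $\beta$, $\beta\pm c_s$, $\beta\pm c_f$ are real and simple.

Near $k_2=0$, the eigenvalues $\beta\pm c_f$ remain simple. The other four form a smooth block, analytic in the frequency. By the rank computation, this block vanishes on $k_2=0$. It therefore equals $\beta Q$, with $Q$ of the same regularity. Since $c_sc_f=c|\xi||\beta|$, the eigenvalues of $Q$ at $k_2=0$ are

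$$2,\qquad 1,\qquad 1\pm c/\sqrt{c^2+|a|^2}.$$

These are real and distinct, which proves (3). ∎

**Lemma 3.2.** *Let $a_2>0$, $a_3\ne0$ and $c\ge0$. For $\operatorname{Im}\tau<0$ and real $k$, the polynomial $P$ has exactly one root with $\operatorname{Im}\xi_2<0$, counted with multiplicity, and no real root. This root extends to $\Xi$, continuously in $(\tau,k,a,c)$. It satisfies $d\neq0$ and $\tau+2\beta\ne0$ on $\Xi$, and $\operatorname{Im}\xi_2<0$ at $\tau=0$.*

*Proof.* The coefficient of $\xi_2^4$ is $a_2^2(a_2^2-|a|^2)\ne0$. For real $\xi$, all roots in $\tau$ are real. So for $\operatorname{Im}\tau<0$ no root $\xi_2$ is real, and the number of roots in the lower half-plane is constant. At $k=c=0$ the roots are $-\tau/a_2$, twice, and $-\tau/(a_2\pm|a|)$. That number is therefore one.

At a point with real $\tau$, the cluster set of the selected root is connected and lies in a finite set. This gives the continuous extension. At $\tau=0$ we have $P=\beta^2(\beta^2-|a|^2\xi\cdot\xi)$. By (2.9) this has a root in the open lower half-plane, which must be the selected one.

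Suppose that $d=0$ or $\tau+2\beta=0$. Taking imaginary parts shows that $\tau$ and $\xi_2$ are real, so $\tau\neq0$, and then $\beta\neq0$.

- If $\tau+2\beta=0$, then $d^2=\beta^2$, and (2.9) gives $P\ne0$.
- If $d=0$ and $c>0$, then $P=c^2|\xi|^2\beta^2\ne0$.
- If $c=0$, the selected root solves $d^2=|a|^2\xi\cdot\xi$ for $\operatorname{Im}\tau<0$, hence on $\Xi$. So $d=0$ gives $\xi=0$ and $\beta=0$.

Each case is a contradiction. ∎

Freeze the coeffic at a point of the front. For $\operatorname{Im}\tau<0$, let $E^\pm$ be the space of traces of those solutions of $\mathcal LV=0$ that have the form $e^{i(\tau t+k_1y_1)}V(y_2)$ and decay as $y_2\to\pm\infty$.

**Lemma 3.3.** *We have $\dim E^+=5$ and $\dim E^-=1$. Under (2.7), the uniform Lopatinskii condition holds:*

$$
|V^+|+|V^-|\le C|V^+-V^-|\qquad\text{for }V^\pm\in E^\pm,
$$

*with $C$ independent of the frequency.*

*Proof.* On each side, the passage to the orthonormal frame is a real linear change of variables, and the two changes agree on the front. So we may use (3.1), with $(\tau,k)\in\Xi$ by homogeneity.

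The roots of $\tau+\beta$ and $\tau+2\beta$ have $\operatorname{Im}\xi_2>0$. Lemma 3.2 therefore gives the dimensions, and $E^-$ is spanned by $(r^-,0)$.

The coefficient of $\xi_2$ in the full symbol is $\operatorname{diag}(\mathsf N,a_2)$, where

$$
\mathsf N=\begin{pmatrix}2a_2I_3&e_2&0\\ e_2^{\mathrm T}&0&a_2/2\\0&a_2/2&-|a|^2a_2/2\end{pmatrix}
$$

is the same on both sides. Note that

$$
\Delta=r^+\cdot\mathsf Nr^-. \tag{3.5}
$$

Since $\mathsf M$ is symmetric, the full symbol on the upper side has, at the root $\xi_2^+$, the left null vector $(r^+,\tau p_S\hat\sigma^+/(\rho d^+))$. This vector is bounded on $\Xi$. Let $\ell$ be its product with $\operatorname{diag}(\mathsf N,a_2)$.

For any solution on the upper side, $\ell V(x_2)=e^{i\xi_2^+x_2}\ell V(0)$, and the exponential grows. Hence $\ell$ vanishes on $E^+$. If $V^-=\theta(r^-,0)$, then $\theta\Delta=\ell(V^--V^+)$. As $|\Delta|$ is bounded below on the compact set $\Xi$, the estimate follows. ∎

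### 3.2. Energy estimates

We use the following standard result on hyperbolic boundary problems.

**Proposition 3.1.** *Let $L=B_0(\mathsf p)\partial_t+B_1(\mathsf p)\partial_1+B_2(\mathsf p)\partial_2$ act on $y_2>0$, and let $\Gamma$ be a constant boundary matrix. Assume that properties (1) and (3) of Lemma 3.1 hold near a compact set $K$ of parameters. Assume that the uniform Lopatinskii condition holds on a compact set $K_0\subset K$.*

*Let $\mathsf p(t,y)$ be Lipschitz, with values sufficiently close to $K$ and boundary values sufficiently close to $K_0$. Then, for $\gamma\ge\gamma_0$ and $V\in H^1$ with $V|_{t=0}=0$,*

$$
\gamma\|e^{-\gamma t}V\|^2+|e^{-\gamma t}V|_\Sigma^2\le C\big(\gamma^{-1}\|e^{-\gamma t}LV\|^2+|e^{-\gamma t}\Gamma V|_\Sigma^2\big).
$$

*The constants $C$ and $\gamma_0$ are independent of $T$ and depend on the function $\mathsf p$ only through its Lipschitz norm. If $\mathsf p$ is smooth with bounded derivatives and $F\in H^\infty$ vanishes near $t=0$, then $LV=F$, $\Gamma V=0$ has a solution in $H^\infty$ that vanishes near $t=0$.*

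Property (3) is *geometric regularity*, which Métivier–Zumbrun [13] show to be equivalent to Majda's block structure condition. That condition yields Kreiss symmetrizers [9, 10]. The Lopatinskii condition is needed only for their boundary inequality. For the estimate with Lipschitz coefficients, existence by duality, causality and regularity, see [12] and [3, Chapter 9]. With zero initial data, no Friedrichs symmetrizer is needed.

Let $\mathsf p^0=(U^0,\nabla\zeta^0)$; its range is a compact subset of $\mathcal O$. We call $(U,\zeta)$ *admissible* if

$$
\|\mathsf p-\mathsf p^0\|_{L^\infty(\Omega_T)}\le\delta,\qquad \|\mathsf p\|_{W^{2,\infty}(\Omega_T)}\le N.
$$

Here $\delta$ is small and depends on the data, and $N$ is fixed. From now on, constants may depend on the data and on $N$, but not on $T\le1$.

We reflect the lower side and apply Proposition 3.1 to the resulting block diagonal system, with $\Gamma V=[V]$. Lemmas 3.1 and 3.3 verify the hypotheses. Taking $\gamma=1/T$, we get for admissible pairs and small $T$

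$$
T^{-1/2}\|V\|+|V|_\Sigma\le C\big(T^{1/2}\|\mathcal LV\|+|[V]|_\Sigma\big). \tag{3.6}
$$

This estimate does not allow the source $\partial_2f$. To improve it, we introduce

$$
\begin{aligned}
\|V\|_{\mathsf E}&=T^{-1/2}\|V\|+|V|_\Sigma+T^{-1/2}\|\partial_2\mathcal IV\|_{-1/2},\\
\|f\|_{\mathsf F}&=\|f\|+\|f_t\|+|f|_\Sigma+\|\partial_2f\|_{-1/2}.
\end{aligned}
$$

The operator $\mathcal I$ has norm at most $T$ on $L^2(0,T)$, and Lipschitz functions are multipliers on $H^{\pm1/2}(\mathbb T)$. Hence, for $f|_{t=0}=0$,

$$
\|\mathcal IV\|_{\mathsf F}\le CT^{1/2}\|V\|_{\mathsf E},\qquad \|f\|_{\mathsf E}\le C\|f\|_{\mathsf F},\qquad \|hf\|_{\mathsf F}\le C\|h\|_{W^{1,\infty}}\|f\|_{\mathsf F}. \tag{3.7}
$$

**Lemma 3.4.** *Let $\omega\in W^{1,\infty}(\Omega_T)$ with $\inf\operatorname{Im}\omega>0$.*

1. *For $f\in H^1(\Omega_T)$ with $f|_{t=0}=0$, there is $Z\in H^1(\Omega_T)$ with $Z|_{t=0}=0$ and*
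$$\|Z\|_{\mathsf F}+\|(\partial_2+\omega\partial_1)Z-\partial_2f\|\le C\|f\|_{\mathsf F}.$$
2. *Every $Y\in H^1(\Omega_T)$ satisfies*
$$\|Y\|_{1/2}+\|\partial_2Y\|_{-1/2}\le C\big(\|(\partial_2+\omega\partial_1)Y\|_{-1/2}+\|Y\|+|Y|_\Sigma\big).$$

*Proof.* We treat each side separately and extend $\omega$ evenly to all $y_2$. Put

$$
\nu=\frac{1+i\omega}{1-i\omega},\qquad \Lambda_\pm=\partial_2\pm\big(i\partial_1-\tfrac12\big),\qquad \mathcal R=\Lambda_+^{-1}\Lambda_- .
$$

Then $\sup|\nu|<1$. The symbols $ik_2\mp(k_1+\frac12)$, with $k_1\in\mathbb Z$, have the same modulus, comparable to $1+|k_1|+|k_2|$. So $\mathcal R$ is a unimodular Fourier multiplier. The operator

$$
\mathcal BZ:=\Lambda_+Z+\Lambda_-(\nu Z)=\Lambda_+(1+\mathcal R\nu)Z
$$

differs from $(1+\nu)(\partial_2+\omega\partial_1)$ by multiplication by a bounded function.

Equip $H^r(\mathbb T)$ with the weight $(\lambda^2+k_1^2)^{r/2}$. Multiplication by $\nu$ has norm at most $\sup|\nu|+\lambda^{-1}\sup|\partial_1\nu|$ for $r=0,1$, hence for $r=1/2$. Fix $\lambda$ so large that this is less than one. By the Neumann series, $1+\mathcal R\nu$ is invertible on $L^2$ and on $L^2_{y_2}H^{1/2}_{y_1}$, uniformly in $t$.

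(1) Extend $f$ evenly and set

$$Z=(1+\mathcal R\nu)^{-1}\Lambda_+^{-1}\partial_2\big((1+\nu)f\big).$$

Then $\|Z\|\le C\|f\|$ and $\|Z\|_{1/2}\le C\|f\|_{\mathsf F}$. Difference quotients show that $Z\in H^1$ and $\|Z_t\|\le C(\|f\|+\|f_t\|)$.

The equation $\mathcal BZ=\partial_2((1+\nu)f)$ gives $\|(\partial_2+\omega\partial_1)Z-\partial_2f\|\le C\|f\|$. It follows that $\|\partial_2Z\|_{-1/2}\le C\|f\|_{\mathsf F}$. Finally, $|Z|_\Sigma^2\le C\|Z\|_{1/2}\|\partial_2Z\|_{-1/2}$.

(2) Let $\mathbf 1$ be the indicator function of the side considered. Then

$$
\mathcal B(\mathbf 1Y)=\mathbf 1\,\mathcal BY\pm(1+\nu)Y|_{y_2=0}\,\delta_0(y_2).
$$

Since $\int(k_2^2+(k_1+\frac12)^2)^{-1}dk_2\le C(1+|k_1|)^{-1}$, we have $\|\Lambda_+^{-1}(g\,\delta_0)\|_{1/2}\le C|g|_\Sigma$. Inverting $1+\mathcal R\nu$ gives the bound for $\|Y\|_{1/2}$. The bound for $\partial_2Y$ follows from it. ∎

We can now prove the main linear estimate.

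**Proposition 3.2.** *Let $(U,\zeta)$ be admissible and $T$ small. Let $V,f\in H^1(\Omega_T)$ be real-valued and vanish at $t=0$. If $\mathcal LV=\partial_2f+F$ in $\Omega_T$, then*

$$
\|V\|_{\mathsf E}\le C\big(\|f\|_{\mathsf F}+T^{1/2}\|F\|+|[V]|_\Sigma\big). \tag{3.8}
$$

*Proof.* Put $\mathcal A_0=B_2^{-1}B_0$, $\mathcal A_1=B_2^{-1}B_1$ and $g=B_2^{-1}f$. Let $Z_1$ be given by Lemma 3.4(1), applied to the components of $g$ with the function $\omega$ of Lemma 3.1. Set

$$
Z=\Pi_0g+2\operatorname{Re}(\Pi_1Z_1).
$$

Since $\mathcal A_1\Pi_0=0$ and $\mathcal A_1\Pi_1=\omega\Pi_1$, we have

$$
(\partial_2+\mathcal A_1\partial_1)Z=(\Pi_0+\Pi_1+\bar\Pi_1)\partial_2g=\partial_2g
$$

up to terms whose $L^2$ norm is at most $C\|f\|_{\mathsf F}$. The term $\mathcal A_0Z_t$ has the same bound. Thus

$$
\|Z\|_{\mathsf F}+\|\mathcal LZ-\partial_2f\|\le C\|f\|_{\mathsf F}.
$$

Applying (3.6) to $V-Z$ and using (3.7), we bound $T^{-1/2}\|V\|+|V|_\Sigma$ by the right side of (3.8).

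It remains to estimate $\partial_2\mathcal IV$. Put $\omega_0=0$ and $\omega_1=\omega$. Projecting the equation gives, for $\mu=0,1$,

$$
(\partial_2+\omega_\mu\partial_1)(\Pi_\mu V)=-\partial_t(\Pi_\mu\mathcal A_0V)+h_\mu,
$$

with $\|h_\mu\|_{-1/2}\le C(\|V\|+\|F\|+\|f\|_{\mathsf F})$. So $Y_\mu=\mathcal I(\Pi_\mu V)$ satisfies

$$
(\partial_2+\omega_\mu\partial_1)Y_\mu=-\Pi_\mu\mathcal A_0V+\mathcal Ih_\mu+\mathcal I(\partial_t\omega_\mu\,\partial_1Y_\mu).
$$

For $\mu=0$ this bounds $\partial_2Y_0$ directly. For $\mu=1$ we use Lemma 3.4(2). Since $\omega_t$ is Lipschitz, the last term contributes at most $CT\|Y_1\|_{1/2}$, which is absorbed for small $T$. As $\mathcal IV=Y_0+2\operatorname{Re}Y_1$, we obtain

$$
\|\partial_2\mathcal IV\|_{-1/2}\le C\|V\|+CT\big(|V|_\Sigma+\|F\|+\|f\|_{\mathsf F}\big).
$$

Multiplying by $T^{-1/2}$ completes the proof. ∎

The nonlinear terms have exactly the form allowed in Proposition 3.2.

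**Lemma 3.5.** *Let $(U,\zeta)$ and $(U^*,\zeta^*)$ be admissible, with operators $\mathcal L$ and $\mathcal L^*$. Put $(\dot U,\dot\zeta)=(U-U^*,\zeta-\zeta^*)$. For any $W$ with $\partial W\in W^{1,\infty}$,*

$$
(\mathcal L-\mathcal L^*)W=-\mathcal L\big(\dot\zeta_l\,\partial_l^{\zeta^*}W\big)+\partial_2(\mathcal C\dot\zeta)+\mathcal C'(\dot U,\dot\zeta,\dot\zeta_t), \tag{3.9}
$$

*where the matrices $\mathcal C,\mathcal C'$ satisfy $\|\mathcal C\|_{W^{1,\infty}}+\|\mathcal C'\|_{L^\infty}\le C\|\partial W\|_{W^{1,\infty}}$.*

*Let $\mathcal L'[\dot U,\dot\zeta]$ be the derivative of $\mathcal L(U,\zeta)$ in an arbitrary direction $(\dot U,\dot\zeta)$. Then $\mathcal L'[\dot U,\dot\zeta]W$ has the same form, with $\zeta^*=\zeta$.*

*Proof.* The chain rule gives $\partial_j^\zeta W=\partial_j^{\zeta^*}W-(\partial_j^\zeta\dot\zeta_l)\partial_l^{\zeta^*}W$. Writing $W_l=\partial_l^{\zeta^*}W$, we find

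$$
(\mathcal L-\mathcal L^*)W=-\mathcal L(\dot\zeta_lW_l)+(\partial_t\dot\zeta_l)A_0W_l+\dot\zeta_l\mathcal LW_l+(A_0-A_0^*)\partial_tW+(A_j-A_j^*)W_j .
$$

The matrices $A_\mu$ depend on $\zeta$ only through $\partial_2\zeta$. By the mean value formula, $A_\mu-A_\mu^*$ is linear in $(\dot U,\partial_2\dot\zeta)$ with Lipschitz coefficients. Moving $\partial_2$ outside gives (3.9). The computation for the derivative is identical. ∎

### 3.3. Stability estimates

Define an approximate solution by

$$
U^{\rm ap}=\sum_{j=0}^s\frac{t^j}{j!}U^{[j]},\qquad \zeta^{\rm ap}=\zeta^0+\mathcal Iw^{\rm ap},\qquad R=\mathcal L(U^{\rm ap},\zeta^{\rm ap})U^{\rm ap}.
$$

By compatibility, $[U^{\rm ap}]=0$. On a fixed short time interval, $\partial U^{\rm ap}$ and $R$ are smooth on each closed side and compactly supported in $y$. Moreover, $R=O(t^s)$.

Choose a smooth function $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and set $G_i=\chi(2^it)R$. Then

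$$
\|G_i\|_{H^s}\le C2^{-i/2},\qquad G_i=R\ \text{ near }t=0. \tag{3.10}
$$

Let $u\in H^\infty(\Omega_T)$ vanish near $t=0$. We write $U=U^{\rm ap}+u$, $\eta=\mathcal I(w-w^{\rm ap})$ and $\zeta=\zeta^{\rm ap}+\eta$, and we define

$$
\mathcal E(u)=T^{-1/2}\|u\|_{H^s}+\sum_{|\alpha|\le s}\|\bar\partial^\alpha u\|_{\mathsf E}.
$$

Such functions extend by zero to $t<0$. So the constants in the Sobolev and product inequalities are independent of $T$, and $\|u\|_{H^{s-1}}\le CT\|u\|_{H^s}$. If $\mathcal E(u)\le1$, then by (3.7)

$$
\|u\|_{H^s}+\|\eta_t\|_{H^s}+T^{-1}\|\eta\|_{H^s}+\sum_{|\alpha|\le s}\|\bar\partial^\alpha\eta\|_{\mathsf F}\le CT^{1/2}. \tag{3.11}
$$

Since $H^s\subset W^{3,\infty}$, the pair $(U,\zeta)$ is admissible for small $T$, with $N$ depending only on the data.

The function $G_i-\mathcal L(U,\zeta)U^{\rm ap}$ lies in $H^\infty$ and vanishes near $t=0$. By Proposition 3.1, there is $\tilde u\in H^\infty$, vanishing near $t=0$, such that $\tilde U=U^{\rm ap}+\tilde u$ solves

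$$
\mathcal L(U,\zeta)\tilde U=G_i,\qquad [\tilde U]=0. \tag{3.12}
$$

**Lemma 3.6.** *For small $T$, independent of $i$, the bound $\mathcal E(u)\le1$ implies $\mathcal E(\tilde u)\le1$.*

*Proof.* Put $\Theta=1+\|\tilde u\|_{H^s}$, so that $\|\partial\tilde U\|_{W^{1,\infty}}\le C\Theta$.

*(1) Tangential derivatives.* For $1\le|\alpha|\le s$, differentiation of (3.12) gives

$$
\mathcal L\bar\partial^\alpha\tilde u+\mathcal L'[\bar\partial^\alpha u,\bar\partial^\alpha\eta]\tilde U=F_\alpha,\qquad \|F_\alpha\|\le C\Theta. \tag{3.13}
$$

To check this bound, note first that $\bar\partial^\alpha G_i$ obeys it. So do the terms in which all derivatives fall on $U^{\rm ap}$ or on $\zeta^{\rm ap}$.

Every other term is a bounded function times a product of derivatives of $\mathsf p$ and one factor $\bar\partial^{\alpha'}\partial\tilde U$. The orders of these derivatives, including $|\alpha'|$, are each at most $s-1$ and sum to at most $s$. Now $\mathsf p$ is the sum of a smooth function with bounded derivatives and a function bounded in $H^{s-1}$. Also $\|\partial\tilde U\|_{H^{s-1}}\le C\Theta$. Factors of order at most $s-3$ are therefore in $L^\infty$. Since $2(s-2)>s$, at most one factor has higher order. This proves (3.13).

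By Lemma 3.5, the good unknown $V=\bar\partial^\alpha\tilde u-(\bar\partial^\alpha\eta_l)\partial_l^\zeta\tilde U$ satisfies

$$
\mathcal LV=-\partial_2(\mathcal C\bar\partial^\alpha\eta)+F,\qquad [V]=-\big[(\bar\partial^\alpha\eta_l)\partial_l^\zeta\tilde U\big],
$$

with $\|\mathcal C\|_{W^{1,\infty}}+\|F\|\le C\Theta$. By (3.7) and (3.11), both $\mathcal C\bar\partial^\alpha\eta$ and $(\bar\partial^\alpha\eta_l)\partial_l^\zeta\tilde U$ have $\mathsf F$-norm at most $CT^{1/2}\Theta$. Proposition 3.2 and (3.7) yield

$$
\|\bar\partial^\alpha\tilde u\|_{\mathsf E}\le CT^{1/2}\Theta. \tag{3.14}
$$

For $\alpha=0$, the same bound follows from Proposition 3.2 with $f=0$.

*(2) Normal derivatives.* Equation (3.12) reads

$$
\partial_2\tilde u=-\mathcal A_0\partial_t\tilde u-\mathcal A_1\partial_1\tilde u+F_0,\qquad F_0=B_2^{-1}(G_i-\mathcal LU^{\rm ap}).
$$

By (3.10) and (3.11),

$$
\|F_0\|_{H^{s-1}}\le C\big(\|G_i-R\|_{H^{s-1}}+\|(u,\nabla\eta)\|_{H^{s-1}}\big)\le CT.
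$$

Apply $\partial^\alpha$ with $|\alpha|\le s-1$. Since $H^{s-2}$ is an algebra, the commutators with $\mathcal A_0$ and $\mathcal A_1$ have $L^2$ norm at most $C\|\tilde u\|_{H^{s-1}}\le CT\Theta$. Induction on the number of normal derivatives, together with (3.14), gives

$$
\|\tilde u\|_{H^s}\le C\sum_{|\alpha|\le s}\|\bar\partial^\alpha\tilde u\|+CT\Theta\le CT\Theta .
$$

Hence $\mathcal E(\tilde u)\le CT^{1/2}\Theta\le CT^{1/2}(1+\mathcal E(\tilde u))$. As $\mathcal E(\tilde u)$ is finite, the lemma follows. ∎

### 3.4. Proof of Theorem 2.1

Start from $u_{(0)}=0$. Let $u_{(i+1)}$ be the solution $\tilde u$ of (3.12) with $u=u_{(i)}$, and write $(U_{(i)},\zeta_{(i)})$ for the corresponding pairs. By Lemma 3.6, $\mathcal E(u_{(i)})\le1$ for all $i$.

Subtract two consecutive equations. We apply (3.9) with $W=U_{(i)}$ and

$$
\dot U=u_{(i)}-u_{(i-1)},\qquad \dot\zeta=\zeta_{(i)}-\zeta_{(i-1)}.
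$$

The function $V=u_{(i+1)}-u_{(i)}-\dot\zeta_l\partial_l^{\zeta_{(i-1)}}U_{(i)}$ satisfies

$$
\mathcal L(U_{(i)},\zeta_{(i)})V=-\partial_2(\mathcal C\dot\zeta)-\mathcal C'(\dot U,\dot\zeta,\dot\zeta_t)+G_i-G_{i-1},\qquad |[V]|_\Sigma\le C|\dot\zeta|_\Sigma .
$$

By (3.7), $\|\dot\zeta\|_{\mathsf F}\le CT^{1/2}\|\dot U\|_{\mathsf E}$. Proposition 3.2 therefore gives

$$
\|u_{(i+1)}-u_{(i)}\|_{\mathsf E}\le CT^{1/2}\big(\|u_{(i)}-u_{(i-1)}\|_{\mathsf E}+2^{-i/2}\big). \tag{3.15}
$$

For small $T$, the sequence thus converges in $L^2$. By interpolation it converges in $H^{s-1}$, hence uniformly with two derivatives. Since $G_i\to0$, the limit solves (2.4). Weak compactness gives the $H^s$ regularity in $\Omega_T$ and on $\Sigma_T$.

Finally, suppose that a second solution with $U^*-U^0\in H^s(\Omega_T)$ agrees with this one up to a time $t_0<T$. On a short interval $(t_0,t_0+T')$, both pairs are admissible with some larger $N$. The argument for (3.15), now without the terms $G_i$, gives

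$$\|U-U^*\|_{\mathsf E}\le C\sqrt{T'}\,\|U-U^*\|_{\mathsf E}$$

on that interval. So the solutions agree beyond $t_0$, and uniqueness follows. ∎

## 4. Proof of Theorem 2.2

### 4.1. Strong magnetic fields

Dividing $a$, $c$ and $\tau$ by $|a|$ multiplies $\Delta$ by a positive factor, and $\Delta$ is homogeneous of degree zero in $(\tau,k)$. So we may assume $|a|=1$. Condition (2.8) then says $c\le1/m_*$.

By Lemma 3.2, $\Delta$ is continuous on the compact set $\Xi\times\mathcal K\times\{0\le c\le1\}$. It therefore suffices to prove $\Delta\neq0$ for $c=0$.

Let $c=0$. Then $d^2=\xi\cdot\xi$, so on each side

$$
\hat\sigma=1,\qquad \hat w=-\frac{\xi+\frac12\tau a}{\tau+2\beta},\qquad a\cdot\hat w=-\frac12. \tag{4.1}
$$

Put $z=2a_2\hat w+e_2$. Direct computation gives

$$
2a_2\Delta=z^+\!\cdot z^--(1-a_2^2),\qquad 2a_2\,\bar r\cdot\mathsf Nr=|z|^2-(1-a_2^2). \tag{4.2}
$$

Write $\mathsf M=\tau\mathsf M_0+k\mathsf M_1+\xi_2\mathsf N$, with real symmetric matrices. For $r=(\hat w,1,1)$, formula (3.1) gives

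$$
\bar r\cdot\mathsf M_0r=|\hat w|^2+\operatorname{Re}(a\cdot\hat w)+\tfrac54=|\hat w+\tfrac12a|^2+1>0 .
$$

The imaginary part of $\bar r\cdot\mathsf Mr=0$ is

$$
(\operatorname{Im}\tau)\,\bar r\cdot\mathsf M_0r+(\operatorname{Im}\xi_2)\,\bar r\cdot\mathsf Nr=0 .
$$

If $\operatorname{Im}\tau<0$, then $\operatorname{Im}\xi_2<0$, and so $\bar r\cdot\mathsf Nr<0$. By continuity, $|z^\pm|^2\le1-a_2^2$ on $\Xi$, with strict inequality for nonreal $\tau$.

Suppose that $\Delta=0$. By (4.2) and the equality case of the Cauchy–Schwarz inequality, $\tau$ is real and

$$
\hat w^+=\overline{\hat w^-}. \tag{4.3}
$$

By (4.1) and (4.3), all four products $a^\pm\cdot\hat w^+$ and $a^\pm\cdot\hat w^-$ equal $-1/2$. Hence $[a]\cdot\hat w^\pm=0$. Since $[a_2]=0$, this means

$$
k[a_1]+\tfrac12\tau\,[a]\cdot a^\pm=0 .
$$

Subtracting these two equations gives $\tau|[a]|^2=0$. So $\tau=0$ and $k\ne0$.

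Then $\hat w_2^\pm/\hat w_1^\pm=\xi_2^\pm/k$, and (4.3) yields $\xi_2^+=\overline{\xi_2^-}$. But at $\tau=0$ both roots lie in the open lower half-plane, by Lemma 3.2. This contradiction proves part (1).

### 4.2. Weak discontinuities

Fix $c>0$ and $a=a^-$. Let $a(\theta)$ be the rotation of $a$ about $e_2$ by the angle $\theta$. Suppose that (2.7) fails for $a^+=a(\theta_i)$, with $0\ne\theta_i\to0$. After passing to a subsequence, the corresponding zeros of $\Delta$ converge to some $(\tau,k)\in\Xi$. Let $\xi$ and $r$ be the root and null vector for $a$ at that point.

Since $\mathsf M$ is symmetric and $r^\pm$ are null vectors, (3.5) gives

$$
0=(\xi_2^+-\xi_2^-)\Delta+r^+\cdot\big(\mathsf M(a^+;\tau,\xi^-)-\mathsf M(a^-;\tau,\xi^-)\big)r^-
$$

at every frequency. We use this at the zeros of $\Delta$, divide by $\theta_i$ and pass to the limit. Passing to the limit also in $\Delta=0$, we obtain

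$$
r\cdot\partial_\theta\mathsf M\,r=0,\qquad r\cdot\mathsf Nr=0,
$$

where $\partial_\theta$ is taken at $\theta=0$ with $(\tau,\xi)$ fixed.

The adjugate of the singular symmetric matrix $\mathsf M$ is a multiple of $rr^{\mathrm T}$. By Jacobi's formula, $\partial_\theta\det\mathsf M=\partial_{\xi_2}\det\mathsf M=0$. Since $P=0$ and $\tau+2\beta\ne0$, identity (3.2) gives $\partial_\theta P=\partial_{\xi_2}P=0$.

Regard $P$ as a function of $\tau$, $\beta$ and $\varkappa=\xi\cdot\xi$. The last two equations become

$$
a_3\,k\,P_\beta=0,\qquad a_2P_\beta+2\xi_2P_\varkappa=0 .
$$

For $k=0$ the roots in $\xi_2$ are simple, by (3.4). Hence $k\ne0$ and $P_\beta=0$. Moreover $\varkappa P_\varkappa=-d^4\ne0$, so $\xi_2=0$.

Put $h=d/k\ne0$ and $g=|a|^2+c^2$. The equations $P=P_\beta=0$ now read

$$
h^4-gh^2+c^2a_1^2=0,\qquad c^2a_1=h(g-2h^2).
$$

Eliminating $a_1$ gives $(g-2h^2)^2=c^2(g-h^2)$. This equation has at most four solutions $h$, and each determines $a_1$. For every other value of $a_1$, no such sequence $\theta_i$ exists. This proves part (2). ∎
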